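\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{claim}[theorem]{Claim}

\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\Aut}{Aut}
\newcommand{\U}{\mathfrak U}
\newcommand{\NTP}{\ensuremath{\mathrm{NTP}_2}}
\newcommand{\TP}{\ensuremath{\mathrm{TP}_2}}
\newcommand{\dind}{\downarrow^{d}}
\newcommand{\uind}{\downarrow^{u}}
\newcommand{\ph}{\varphi}
\renewcommand{\theenumi}{\roman{enumi}}
\renewcommand{\labelenumi}{(\theenumi)}

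\title{Forking and dividing in positive $\mathrm{NTP}_2$ theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that in a thick positive theory without the tree property of the
second kind, forking equals dividing over existentially closed models, and
over all extension bases. Kim's lemma and the chain condition hold over the
same sets. Without thickness, forking and dividing can differ over an
existentially closed model, even in a stable theory.
\end{abstract}

\maketitle

\section{Introduction and preliminaries}

Dividing can be tested on a single indiscernible sequence, while forking is
designed so that free extensions exist. Much of what one does with either
notion depends on knowing that they agree. For first order theories, Kim
\cite{Kim} proved this under simplicity. Chernikov and Kaplan \cite{CK} proved
it over models, and over extension bases, for all theories without the tree
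property of the second kind (\NTP).

Positive logic is a wider setting. It accommodates hyperimaginaries, metric
structures, and the existentially closed models of theories with no model
companion. Simplicity was developed there by Pillay \cite{Pi} and Ben Yaacov
\cite{BYsimple,BYthick}, and Kim-independence by Dobrowolski and Kamsma
\cite{DK}. In this setting the existence of free extensions is a real
difficulty. It can fail in a stable theory \cite{BYsimple}, and the general
results on it assume \emph{thickness}, that is, type-definability of
indiscernibility. The tree property of the second kind was defined for
positive theories by Haykazyan and Kirby \cite{HK} and studied as a dividing
line in \cite{DGK,Ka}. As far as we know, the two basic questions about
dividing in this class have remained unanswered.

\begin{question}\label{q:fork}
Does forking equal dividing over existentially closed models in a positive
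\NTP{} theory?
\end{question}

\begin{question}\label{q:kim}
Given a tuple $b$ and such a model $M$, is there one $M$-indiscernible
sequence which witnesses every instance of dividing over $M$ with
parameter $b$?
\end{question}

We show that both answers are positive for thick theories (Theorem
\ref{thm:main}) and negative in general (Theorem \ref{thm:example}). The
positive result contains the theorem of Chernikov and Kaplan. It also applies
to all semi-Hausdorff theories, since these are thick \cite{BYthick}.

The first order proof does not carry over as it stands. It uses complete
coheirs, and the limit of a sequence of elements of a model is now only a
partial type. More seriously, it starts from the fact that a forking type
implies a \emph{finite} disjunction of dividing formulas. Without negation the
disjunction may be infinite, and compactness says nothing about it. We get
around this by working with one indiscernible sequence at a time, where the
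first order proof works with one formula at a time. In a thick theory, not
dividing along a given sequence is a type-definable condition. So compactness
reduces the problem to finitely many sequences, each of which accounts for
infinitely many formulas.

The overall plan is that of \cite{CK}, and several steps adapt known
arguments. Witnessing dividing by means of an independent sequence of mutually
indiscernible copies of a given sequence is an idea of Onshuus and Usvyatsov
\cite[Section 4]{OU} for dependent theories, and of \cite{CK} for \NTP{}
theories. The induction in Proposition \ref{prp:invariant} is modelled on
Adler's simplification \cite{Ad} of the broom lemma of \cite{CK}. That limits
of elements of a model preserve indiscernibility in a thick theory is used in
\cite{DK}. The chain condition is due in the first order case to Ben Yaacov
and Chernikov \cite{BC}, and we follow their use of arrays. All of these steps
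are proved below in the form we need.

\medskip

The rest of this section fixes definitions and basic facts. Section
\ref{sec:morley} introduces a substitute for coheirs and uses it to build
Morley sequences. Section \ref{sec:main} contains the main theorem and the
chain condition, and Section \ref{sec:example} the counterexample.

\subsection{Notation and assumptions}

A \emph{formula} is always positive: it is built from atomic formulas, $\top$
and $\bot$ using $\wedge$, $\vee$ and $\exists$. We fix an h-inductive theory
$T$ with the joint continuation property, one-sorted for ease of notation. We
work in a monster model $\U$ of $T$, which is existentially closed, and is
saturated and strongly homogeneous in a large cardinal. Sets, tuples and
partial types are small unless we say otherwise, and tuples may be infinite.
A \emph{model} is a small existentially closed submodel of $\U$.

The type $\tp(a/C)$ is the set of formulas over $C$ true of $a$, and
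$a\equiv_C a'$ denotes equality of types. A collection of formulas, small or
not, is \emph{consistent} if each finite part of it has a solution in $\U$.
The following facts are standard (see \cite{BYpos,DK}) and will be used
without comment.

\begin{fact}
\leavevmode
\begin{enumerate}
\item Every small consistent set of formulas is realized in $\U$. A projection
of a set which is type-definable over $C$ is type-definable over $C$.
\item If $\ph(a)$ fails, then $a$ satisfies a formula $\psi$ such that
$\ph\wedge\psi$ has no solution. Hence $\tp(a/C)\subseteq\tp(a'/C)$ implies
$a\equiv_Ca'$, and then some element of $\Aut(\U/C)$ sends $a$ to $a'$.
\item Every set is contained in a model. A formula over a model $M$ which has
a solution in $\U$ has one in $M$.
\end{enumerate}
\end{fact}

By (i) and (ii), an infinite $C$-indiscernible sequence can be
\emph{stretched} to any small infinite order type, keeping the types over $C$
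of its finite increasing subsequences. In the other direction we have the
usual consequence of the Erd\H os--Rado theorem \cite{BYsimple}.

\begin{fact}\label{fct:extract}
For every set $C$ and every length of tuples there is a cardinal $\mu$ with
the following property. Given tuples $(a_i)_{i<\mu}$ of that length, there is
a $C$-indiscernible sequence $(b_i)_{i<\omega}$ such that for each $n$ we have
$b_0\dots b_{n-1}\equiv_C a_{i_0}\dots a_{i_{n-1}}$ for some
$i_0<\dots<i_{n-1}$.
\end{fact}

We say that $(b_i)$ is \emph{extracted} from $(a_i)$ over $C$. Indiscernible
sequences have length $\omega$ when no length is given.

\begin{definition}
$T$ is \emph{thick} if for each finite length of tuples, the set of
indiscernible sequences of tuples of that length is type-definable over
$\emptyset$.
\end{definition}

A sequence $(b_i)$ is indiscernible over $e$ exactly when $(b_ie)$ is
indiscernible, and indiscernibility has finite character. So in a thick theory
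the condition ``$(y_i)$ is indiscernible over $z$'' is given by a partial type
over $\emptyset$, for all infinite order types and all lengths of $y_i$ and
$z$.

\subsection{Dividing and forking}

\begin{definition}
Let $\pi(x,y)$ be a partial type over $C$.
\begin{itemize}
\item $\pi(x,b)$ \emph{divides over $C$} if $\bigcup_i\pi(x,b_i)$ is
inconsistent for some $C$-indiscernible sequence $(b_i)$ with $b_0=b$. We
write $a\dind_Cb$ if $\tp(a/Cb)$ does not divide over $C$.
\item $\pi(x,b)$ \emph{forks over $C$} if there is a small, possibly infinite,
set of formulas with parameters, each dividing over $C$, such that every
realization of $\pi(x,b)$ satisfies one of them.
\item $C$ is an \emph{extension base} if no $\tp(a/C)$ forks over $C$.
\end{itemize}
\end{definition}

A partial type divides exactly when some finite conjunction of its members
does, so dividing implies forking. We will keep track of the sequence involved
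by means of the following notion.

\begin{definition}
Let $I$ be a $C$-indiscernible sequence. A tuple $d$ is \emph{$I$-free from
$c$} over $C$ if there is a $Cd$-indiscernible sequence $I'\equiv_CI$ whose
first term is $c$.
\end{definition}

This depends only on $\tp(I/C)$ and $\tp(dc/C)$.

\begin{observation}\label{obs:basic}
Let $I=(b_i)$ be $C$-indiscernible and let $\pi(x,y)$ be over $C$.
\begin{enumerate}
\item If $\bigcup_i\pi(x,b_i)$ is consistent, then it has a realization $a$
such that $I$ is $Ca$-indiscernible.
\item Let $c\equiv_Cb_0$ and $r(x,y)=\tp(dc/C)$. Then $d$ is $I$-free from $c$
if and only if $\bigcup_ir(x,b_i)$ is consistent. Hence $d\dind_Cc$ if and
only if $d$ is $J$-free from $c$ for every $C$-indiscernible $J$ starting with
$c$.
\item Whether $\pi(x,b)$ divides over $C$ is not affected by adding dummy
parameters to $b$.
\item $\pi(x,b)$ does not fork over $C$ if and only if for every $B$ it has a
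realization $a$ with $a\dind_CB$.
\item If $T$ is thick, then for each length of $x$ there is a partial type
$F_I(x,y)$ over $C$ which says that $x$ is $I$-free from $y$.
\end{enumerate}
\end{observation}

\begin{proof}
(i) Stretch $I$ to a long sequence. The corresponding union is still
consistent, so let $a'$ realize it, and extract a sequence $I'$ over $Ca'$.
Then $I'\equiv_CI$. Take the image of $a'$ under an automorphism over $C$
sending $I'$ to $I$.

(ii) If $I'$ shows that $d$ is $I$-free from $c$, then $d$ realizes the union
along $I'$, and $I'\equiv_CI$. Conversely, take $a$ as in (i) and send $ab_0$
to $dc$ over $C$.

(iii) Suppose that $I$ witnesses the dividing of $\pi(x,b)$, and let $e$ be a
tuple. Stretch $I$, choose $e_i$ with $b_ie_i\equiv_Cbe$, and extract from
$(b_ie_i)$ over $C$. A conjugate of the result starts with $be$ and witnesses
dividing. The converse is clear.

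(iv) If $\pi(x,b)$ forks, let $B$ contain the parameters of the dividing
formulas. By (iii), no realization $a$ has $a\dind_CB$. Conversely, if there
is no such $a$ for some $B$, then every realization satisfies a formula over
$CB$ which divides over $C$.

(v) Consider the partial type which says that $(y_i)$ realizes $\tp(I/C)$,
that $y_0=y$, and that $(y_i)$ is indiscernible over $Cx$. Project it to the
variables $x,y$.
\end{proof}

\subsection{The tree property of the second kind}

\begin{definition}
A formula $\ph(x,y)$ has \TP{} if there are $k\ge2$, a formula
$\psi(y_1,\dots,y_k)$ and tuples $(b^j_i)_{i,j<\omega}$ such that:
\begin{itemize}
\item $\psi(y_1,\dots,y_k)\wedge\bigwedge_{l=1}^k\ph(x,y_l)$ has no solution;
\item $\psi(b^j_{i_1},\dots,b^j_{i_k})$ holds for all $j$ and all
$i_1<\dots<i_k$;
\item $\{\ph(x,b^j_{\eta(j)}):j<\omega\}$ is consistent for every
$\eta\colon\omega\to\omega$.
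\end{itemize}
$T$ is \NTP{} if no formula has \TP.
\end{definition}

For thick theories one obtains the same class by allowing only $k=2$
\cite{Ka}, although we will not need this. The hypothesis \NTP{} enters our
proofs only through the next lemma.

\begin{lemma}\label{lem:array}
Let $T$ be \NTP, let $I=(b_i)$ be $C$-indiscernible, and let $\ph(x,y)$ be a
formula over $C$ with $\{\ph(x,b_i):i<\omega\}$ inconsistent. Then there is
$n<\omega$ with the following property. Suppose that for $j<n$ the sequence
$I^j=(b^j_i)_{i<\omega}$ satisfies $I^j\equiv_CI$ and is indiscernible over
\[
C\cup\bigcup_{l<j}I^l\cup\{b^l_0:j<l<n\}.
\]
Then $\{\ph(x,b^j_0):j<n\}$ is inconsistent.
\end{lemma}

\begin{proof}
Append the parameters of $\ph$ to every term of the sequences, so that $\ph$
has no parameters. For some $k\ge2$ the tuple $b_0\dots b_{k-1}$ does not
satisfy $\exists x\bigwedge_{l=1}^k\ph(x,y_l)$. It therefore satisfies a
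formula $\psi$ contradicting this one, and $\psi$ holds of every increasing
$k$-tuple from every $I^j$.

For an array as in the statement and any $\eta\colon n\to\omega$ we have
\[
b^0_{\eta(0)}\dots b^{n-1}_{\eta(n-1)}\equiv_Cb^0_0\dots b^{n-1}_0 .
\]
Indeed, the indiscernibility assumption lets us replace $b^j_{\eta(j)}$ by
$b^j_0$ for $j=n-1,n-2,\dots,0$ in turn. So if no $n$ works, there are arrays
of every finite height in which $\psi$ holds along the rows and $\ph$ is
consistent along all paths. These are positive conditions, and compactness
gives \TP.
\end{proof}

\section{Morley sequences over a model}\label{sec:morley}

Throughout this section $T$ is thick and $M$ is a model.

\subsection{A substitute for coheirs}

For a tuple of variables $x$, let $\Pi_M(x)$ be the collection of all formulas
in $x$, with parameters anywhere in $\U$, which are satisfied by \emph{every}
$x$-tuple from $M$. It is closed under conjunction and invariant under
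$\Aut(\U/M)$.

\begin{definition}
We say that $a$ is \emph{close to $M$ over $B$} if it satisfies all formulas
of $\Pi_M(x)$ with parameters in $MB$. We write $a\uind_MB$ if
$\tp(a/MB)\cup\Pi_M(x)$ is consistent.
\end{definition}

In a first order theory both conditions say that $\tp(a/MB)$ is a coheir. We
need both here. The second has the extension property, and the first is
type-definable once $\tp(B/M)$ is fixed. By maximality of types, $a\uind_MB$
implies that $a$ is close to $M$ over $B$.

\begin{observation}\label{obs:preserve}
Suppose that $a$ is close to $M$ over $B$. If $B_0\subseteq B$ and $I$ is an
$MB_0$-indiscernible sequence contained in $B$, then $I$ is
$MB_0a$-indiscernible.
\end{observation}

\begin{proof}
By thickness, a partial type over $MB$ says that $I$ is indiscernible over
$MB_0x$. Every tuple from $M$ realizes it, so $a$ does too.
\end{proof}

\begin{lemma}\label{lem:coheir}
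The relation $\uind_M$ has the following properties.
\begin{enumerate}
\item It is invariant under $\Aut(\U/M)$. Also, $a\uind_MB$ if and only if
$a_0\uind_MB_0$ for all finite $a_0\subseteq a$ and $B_0\subseteq B$.
\item \emph{(Existence)} $a\uind_MM$.
\item \emph{(Extension)} If $a\uind_MB$, then for every $D$ there is
$a'\equiv_{MB}a$ with $a'\uind_MBD$.
\item \emph{(Transitivity on the left)} If $a\uind_MB$ and $e\uind_MBa$, then
$ae\uind_MB$.
\end{enumerate}
\end{lemma}

\begin{proof}
Clause (i) is immediate from the definition. For (ii), each formula of
$\tp(a/M)$ has a solution in $M$, and this solution satisfies $\Pi_M(x)$.

(iii) Suppose not. Then for each complete type $q$ over $MBD$ extending
$\tp(a/MB)$ there is $\ph_q\in\Pi_M(x)$ inconsistent with $q$. The formulas
$\ph_q$ form a small set, so some $a'$ realizes $\tp(a/MB)$ together with all
of them. For $q=\tp(a'/MBD)$ this is a contradiction.

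(iv) Let $\theta(x,z)\in\tp(ae/MB)$ and $\ph(x,z,d)\in\Pi_M(x,z)$. We must
show that their conjunction has a solution. For every $m$ from $M$ the formula
$\ph(x,m,d)$ is in $\Pi_M(x)$. So there is $a'\equiv_{MB}a$ satisfying all of
these formulas, which means that $\ph(a',z,d)\in\Pi_M(z)$. Choose $e'$ with
$a'e'\equiv_{MB}ae$. Then $e'\uind_MBa'$ and $\theta(a',e')$ holds. Hence
$\theta(a',z)\wedge\ph(a',z,d)$ has a solution.
\end{proof}

\subsection{Replacing an indiscernible sequence by a Morley sequence}

It is important in the next lemma that the new sequence depends only on $I$
and not on a formula. In the rest of this section and in Section
\ref{sec:main}, freeness is taken over $M$ unless another base is named.

\begin{lemma}\label{lem:morley}
Let $T$ be thick and \NTP. Let $I=(b_i)$ be $M$-indiscernible, let $x$ be a
tuple of variables, and let $\lambda>|T|+|M|+|b_0|+|x|+\aleph_0$ be a small
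cardinal. Then there is an $M$-indiscernible sequence $(c_j)_{j<\lambda}$ with
$c_0=b_0$ such that:
\begin{enumerate}
\item $c_j\uind_Mc_{<j}$ for all $j$;
\item every $x$-tuple $d$ is $I$-free from some $c_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
First note that for every set $D$ there is an $MD$-indiscernible
$I'\equiv_MI$ with $I'\uind_MD$. To get it, stretch $I$ to a long sequence
$J$. By existence and extension we may move $J$ over $M$ so that $J\uind_MD$.
Extract $I'$ from $J$ over $MD$. Then $I'\uind_MD$ by Lemma
\ref{lem:coheir}(i).

Let $\mu$ be large enough for Fact \ref{fct:extract}. Choose recursively
sequences $I^j\equiv_MI$, for $j<\mu$, such that $I^j$ is
$MI^{<j}$-indiscernible and $I^j\uind_MI^{<j}$. By Observation
\ref{obs:preserve} and induction on $l>j$, the sequence $I^j$ is indiscernible
over $M$ together with all $I^{j'}$ for $j'\le l$, $j'\ne j$. So the $I^j$ are
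mutually indiscernible over $M$. By Lemma \ref{lem:array}, their first terms
$c_j$ satisfy:
\begin{itemize}
\item[$(*)$] if $\ph(x,y)$ is over $M$ and $\{\ph(x,b_i):i<\omega\}$ is
inconsistent, then there is $n$ such that any $n$ of the formulas
$\ph(x,c_j)$ are inconsistent.
\end{itemize}
They also satisfy (i). Both (i) and $(*)$ depend only on the types over $M$ of
finite increasing subsequences. So they survive when we extract an
$M$-indiscernible sequence, stretch it to length $\lambda$, and move it over
$M$ to start with $b_0$.

Now let $d$ be given. If $d$ is not $I$-free from $c_j$, then by Observation
\ref{obs:basic}(ii) and compactness there is $\ph_j(x,y)\in\tp(dc_j/M)$ with
$\{\ph_j(x,b_i):i<\omega\}$ inconsistent. By $(*)$, a given formula can be
$\ph_j$ for only finitely many $j$. Counting formulas, we see that fewer than
$\lambda$ indices $j$ are of this kind. This proves (ii).
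\end{proof}

\section{Forking and dividing in thick \NTP{} theories}\label{sec:main}

In this section $T$ is thick and \NTP, and $M$ is a model.

\subsection{Invariant partial types do not fork}

\begin{proposition}\label{prp:invariant}
Let $\Pi(x)$ be a consistent, not necessarily small, collection of formulas
with parameters, invariant under $\Aut(\U/M)$. Then for every tuple $b$, every
small subset of $\Pi$ has a realization $d$ with $d\dind_Mb$.
\end{proposition}

\begin{proof}
Let $\mathcal I$ be a small set of $M$-indiscernible sequences starting with
$b$, which represents every type over $M$ of such a sequence. By Observation
\ref{obs:basic}(ii) and (v), it suffices to show that
\[
\Pi(x)\cup\bigcup_{I\in\mathcal I}F_I(x,b)
\]
is consistent. Consistency has finite character, so this follows from the next
claim with $c=b$ and with $e$ and $\pi$ empty.

\begin{claim}
Let $I_1,\dots,I_n\in\mathcal I$. Suppose that $c\equiv_Mb$, that
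$e\uind_Mc$, and that $\pi(x)$ is a partial type over $Me$ consistent with
$\Pi$. Then $\Pi(x)\cup\pi(x)\cup\bigcup_{l=1}^nF_{I_l}(x,c)$ is consistent.
\end{claim}

We argue by induction on $n$, for all $c$, $e$ and $\pi$ at once. The case
$n=0$ is trivial. Assume the claim for $n$, let $I_1,\dots,I_{n+1}$ be given,
and put
\[
G(x,y)=\bigcup_{l=1}^nF_{I_l}(x,y),\qquad F(x,y)=F_{I_{n+1}}(x,y).
\]
Let $(c_j)_{j<\lambda}$ be given by Lemma \ref{lem:morley} for $I_{n+1}$, and
move it over $M$ so that $c_0=c$. By extension we may move it again, over
$Mc$, so that $e\uind_M(c_j)_{j<\lambda}$. By Observation \ref{obs:preserve}
it is then $Me$-indiscernible.

We first show that
\begin{equation}\label{eq:all}
\Pi(x)\cup\pi(x)\cup\bigcup_{j<\lambda}G(x,c_j)\quad\text{is consistent.}
\end{equation}
Let $j_1<\dots<j_r$. Repeated use of transitivity on the left gives
\[
e\,c_{j_{s+1}}\dots c_{j_r}\uind_Mc_{j_s}\qquad(1\le s\le r).
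\]
Put $\pi_{r+1}=\pi$ and $\pi_s=\pi_{s+1}\cup G(x,c_{j_s})$. The partial type
$\pi_{s+1}$ is over $Mec_{j_{s+1}}\dots c_{j_r}$. So if it is consistent with
$\Pi$, the induction hypothesis shows that $\pi_s$ is too. Going down from
$s=r$ to $s=1$ proves \eqref{eq:all}.

Next we show that for some $j$,
\begin{equation}\label{eq:one}
\Pi(x)\cup\pi(x)\cup G(x,c_j)\cup F(x,c_j)\quad\text{is consistent.}
\end{equation}
Otherwise, for each $j$ there is a finite $\Pi_j\subseteq\Pi$ inconsistent
with $\pi(x)\cup G(x,c_j)\cup F(x,c_j)$. The union of the $\Pi_j$ is small, so
by \eqref{eq:all} some $d$ realizes
\[
\pi(x)\cup\bigcup_{j<\lambda}\bigl(\Pi_j(x)\cup G(x,c_j)\bigr).
\]
Then $F(d,c_j)$ fails for every $j$, contradicting Lemma \ref{lem:morley}(ii).

Finally, an automorphism over $Me$ sends $c_j$ to $c$. It preserves $\Pi$ and
$\pi$, so \eqref{eq:one} holds with $c$ in place of $c_j$. This proves the
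claim and the proposition.
\end{proof}

We deduce that a tuple can be made independent from a given set in both
directions at once. This plays the part of the strictly invariant types of
\cite{CK}.

\begin{corollary}\label{cor:strict}
For every tuple $b$ and every set $D$ there is $b'\equiv_Mb$ such that $b'$ is
close to $M$ over $D$ and $D\dind_Mb'$.
\end{corollary}

\begin{proof}
Let $d$ enumerate $D$. Let $\Sigma(x,y)$ be the set of formulas $\theta(x,y)$
over $M$ such that $\theta(d,m)$ holds for every $y$-tuple $m$ from $M$. Thus
$\Sigma(d,y)$ says that $y$ is close to $M$ over $D$. Put
\[
\Pi(x)=\tp(d/M)\cup\bigcup\{\Sigma(x,c):c\text{ a $y$-tuple from }\U\}.
\]
This is invariant under $\Aut(\U/M)$. To see that it is consistent, let
$c_1,\dots,c_r$ be given. By existence and extension there are
$c'_1\dots c'_r\equiv_Mc_1\dots c_r$ with $c'_1\dots c'_r\uind_Md$, and then
$\Sigma(d,c'_i)$ holds for each $i$. Moving the $c'_i$ back to the $c_i$ over
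$M$ sends $d$ to a realization of $\tp(d/M)\cup\bigcup_i\Sigma(x,c_i)$.

By Proposition \ref{prp:invariant} there is $d'\equiv_Md$ with $\Sigma(d',b)$
and $d'\dind_Mb$. Choose $b'$ with $db'\equiv_Md'b$.
\end{proof}

\subsection{Kim's lemma}

\begin{definition}
A \emph{witness for $b$ over $C$} is a $C$-indiscernible sequence $(b_i)$ with
$b_0=b$ such that, for every formula $\ph(x,y)$ over $C$, if $\ph(x,b)$
divides over $C$ then $\{\ph(x,b_i):i<\omega\}$ is inconsistent.
\end{definition}

\begin{proposition}\label{prp:witness}
Every tuple has a witness over $M$.
\end{proposition}

\begin{proof}
Given $b$, let $\mathcal I$ be as in the proof of Proposition
\ref{prp:invariant}, and let $\mu$ be large enough for Fact
\ref{fct:extract}. By recursion on $j<\mu$ we choose a tuple $b^j$ and, for
each $I\in\mathcal I$, a sequence $I^j$. Let $D_j$ consist of everything
chosen before stage $j$. By Corollary \ref{cor:strict}, take $b^j\equiv_Mb$
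which is close to $M$ over $D_j$ and satisfies $D_j\dind_Mb^j$. By Observation
\ref{obs:basic}(ii), for each $I\in\mathcal I$ there is an
$MD_j$-indiscernible sequence $I^j\equiv_MI$ starting with $b^j$.

For $l>j$, the set $D_l$ contains $D_j$, $I^j$ and all $b^{j'}$ with $j'<l$.
So Observation \ref{obs:preserve} and induction on $l$ show that $I^j$ is
indiscernible over $MD_j\cup\{b^l:l>j\}$.

Suppose that $\ph(x,b)$ divides over $M$. Then $\ph$ is inconsistent along
some $I\in\mathcal I$. For this $I$, any finitely many of the sequences $I^j$,
taken in increasing order, satisfy the hypothesis of Lemma \ref{lem:array}.
Hence there is $n$ such that any $n$ of the formulas $\ph(x,b^j)$ are
inconsistent. The same then holds for a sequence extracted from
$(b^j)_{j<\mu}$ over $M$. The extracted sequence does not depend on $\ph$, so
a conjugate of it starting with $b$ is a witness.
\end{proof}

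\subsection{Forking equals dividing}

We can now answer Questions \ref{q:fork} and \ref{q:kim} for thick theories,
and describe exactly the sets over which the answers are positive.

\begin{theorem}\label{thm:main}
Let $T$ be a thick positive \NTP{} theory. For a set $C$ the following are
equivalent.
\begin{enumerate}
\item $C$ is an extension base.
\item Every tuple has a witness over $C$.
\item A partial type forks over $C$ if and only if it divides over $C$.
\end{enumerate}
These conditions hold whenever $C$ is an existentially closed model.
\end{theorem}

\begin{proof}
The last sentence follows from the equivalence and Proposition
\ref{prp:witness}.

(i)$\Rightarrow$(ii). Let $b$ be given, and take a model containing $C$. By
(i) and Observation \ref{obs:basic}(iv), it has a conjugate $M$ over $C$ with
$M\dind_Cb$. Suppose that $\ph(x,y)$ is over $C$ and that a sequence $I$
witnesses the dividing of $\ph(x,b)$ over $C$. Since $M$ is $I$-free from $b$
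over $C$, some $M$-indiscernible sequence witnesses the same thing. So
$\ph(x,b)$ divides over $M$. It follows that a witness for $b$ over $M$ is
also a witness over $C$.

(ii)$\Rightarrow$(iii). Suppose that $\pi(x,b)$ does not divide over $C$, and
let $B$ be any set. Let $c$ be a tuple which begins with $b$ and enumerates
$bB$. Let $(c_i)$ be a witness for $c$ over $C$, and let $b_i$ be the part of
$c_i$ corresponding to $b$. The sequence $(b_i)$ is $C$-indiscernible and
starts with $b$, so $\bigcup_i\pi(x,b_i)$ is consistent. By Observation
\ref{obs:basic}(i) it has a realization $a$ such that $(c_i)$ is
$Ca$-indiscernible.

Every formula $\ph(x,c)\in\tp(a/Cc)$ is now consistent along $(c_i)$, since
$a$ satisfies each $\ph(x,c_i)$. As $(c_i)$ is a witness, none of these
formulas divides over $C$. Thus $a\dind_Cc$, and so $a\dind_CB$. By
Observation \ref{obs:basic}(iv), $\pi(x,b)$ does not fork over $C$.

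(iii)$\Rightarrow$(i). No $\tp(a/C)$ divides over $C$.
\end{proof}

\begin{remark}
The proof gives more than closure of dividing under finite disjunctions. Over
an extension base, a partial type which implies an \emph{infinite} disjunction
of dividing formulas already implies a single dividing formula.
\end{remark}

\subsection{The chain condition}

Witnesses also yield the positive version of the chain condition of
\cite{BC}. We need one more lemma on arrays.

\begin{lemma}\label{lem:fill}
Let $J^t=(e^t_i)_{i<\omega}$, for $t<\omega$, be mutually indiscernible over
$C$, and assume that $(J^t)_{t<\omega}$ is $C$-indiscernible. Let $\ph(x,y)$
be over $C$. If $\{\ph(x,e^t_0):t<\omega\}$ is consistent, then so is
$\{\ph(x,e^t_i):t,i<\omega\}$.
\end{lemma}

\begin{proof}
We show by induction on $s$ that
\[
\Gamma_s=\{\ph(x,e^t_i):t<s,\ i<\omega\}\cup\{\ph(x,e^t_0):t\ge s\}
\]
is consistent. The case $s=0$ is the assumption. Suppose that $\Gamma_s$ is
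consistent. Fix $r<\omega$ and a finite conjunction $\theta(x)$ of formulas
$\ph(x,e^t_i)$ with $t<s$. Put $C'=CJ^{<s}$ and
\[
\chi(x,y_0,\dots,y_r)=\theta(x)\wedge\bigwedge_{u\le r}\ph(x,y_u).
\]
For $v<\omega$ let $t_v=s+v(r+1)$ and
\[
K^v=\bigl(e^{t_v}_i,\,e^{t_v+1}_0,\dots,e^{t_v+r}_0\bigr)_{i<\omega}.
\]
The sequences $K^v$ are mutually indiscernible over $C'$ and have the same
type over $C'$. The instances of $\chi$ at their first terms all follow from
$\Gamma_s$, so they are jointly consistent. By Lemma \ref{lem:array}, $\chi$
is consistent along $K^0$. As $r$ and $\theta$ vary, this covers every finite
part of $\Gamma_{s+1}$.
\end{proof}

\begin{theorem}\label{thm:chain}
Let $T$ be a thick positive \NTP{} theory and let $C$ be an extension base.
Let $\pi(x,y)$ be over $C$ and let $(b_i)$ be $C$-indiscernible. If
$\pi(x,b_0)$ does not fork over $C$, then neither does $\bigcup_i\pi(x,b_i)$.
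\end{theorem}

\begin{proof}
Suppose otherwise. By Theorem \ref{thm:main} there are $n<\omega$ and a finite
conjunction $\ph$ of members of $\pi$ such that $\bigwedge_{i<n}\ph(x,b_i)$
divides over $C$. The formula $\ph(x,b_0)$ does not divide over $C$.

Stretch $(b_i)$ to a long sequence $(b_i)_{i<\mu}$ and regard this as a single
tuple. Take a witness for it over $C$, with terms $(b^j_i)_{i<\mu}$ for
$j<\omega$. For any $i_0<\dots<i_{n-1}$, the set
$\{\ph(x,b^j_{i_l}):l<n,\ j<\omega\}$ is inconsistent. Now extract a
$C$-indiscernible sequence from the sequence of columns
$(b^j_i)_{j<\omega}$, $i<\mu$. This gives an array $(a^j_i)_{i,j<\omega}$ such
that:
\begin{itemize}
\item the type over $C$ of a finite rectangular subarray depends only on its
numbers of rows and columns, and $a^0_0\equiv_Cb_0$;
\item $\ph$ is inconsistent on any subarray with $n$ columns and infinitely
many rows.
\end{itemize}
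By compactness we may keep both properties and index the rows, and likewise
the columns, by $\omega\times\omega$ ordered lexicographically.

For $t<\omega$ let $J^t=\bigl(a^{(t,0)}_{(t,i)}\bigr)_{i<\omega}$. By the
first property, the $J^t$ are mutually indiscernible over $C$ and form a
$C$-indiscernible sequence. Their first terms form a $C$-indiscernible
sequence in $\tp(b_0/C)$, so $\ph$ is consistent along these first terms. By
Lemma \ref{lem:fill}, $\ph$ is consistent on the union of the $J^t$.

Next let $e^t_u=\bigl(a^{(t,u)}_{(t,i)}\bigr)_{i<n}$ and
$K^t=(e^t_u)_{u<\omega}$. Again the $K^t$ are mutually indiscernible over $C$
and form a $C$-indiscernible sequence. The tuple $e^t_0$ is an initial segment
of $J^t$, so $\bigwedge_{i<n}\ph(x,y_i)$ is consistent along
$(e^t_0)_{t<\omega}$. By Lemma \ref{lem:fill} it is consistent along $K^0$.
But $K^0$ is a subarray with $n$ columns and infinitely many rows, a
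contradiction.
\end{proof}

\section{Theories which are not thick}\label{sec:example}

We end by showing that thickness cannot be dropped from the statement about
models. Ben Yaacov \cite{BYsimple} used ultrametric spaces with integer
distances to obtain a stable theory in which free extensions need not exist.
We adapt that example so that the failure takes place over a model.

\begin{theorem}\label{thm:example}
There are a positive theory $T$ and an existentially closed model $M$ of $T$
such that:
\begin{enumerate}
\item there are at most $|A|+\aleph_0$ types of finite tuples over any set
$A$, so $T$ is stable, and moreover $T$ is \NTP;
\item some partial type forks over $M$ but does not divide over $M$;
\item some element has no witness over $M$.
\end{enumerate}
\end{theorem}

\begin{proof}
For an infinite regular cardinal $\kappa$, let $U_\kappa$ be the set of
finitely supported functions $\{1,2,\dots\}\to\kappa$. For $f\ne g$ put
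$d(f,g)=\max\{k:f(k)\ne g(k)\}$. This is an ultrametric with integer values.

Let $A\subseteq U_\kappa$ be nonempty and of size less than $\kappa$. A
one-point extension of $A$ to an integer-valued ultrametric space is
determined by a nearest point $f\in A$ and the distance $k$ to it. It is
realized in $U_\kappa$ by changing $f(k)$ to a value not taken by members of
$A$. Consequently, if $Y$ is an integer-valued ultrametric space with
$|Y|<\kappa$, then every isometric embedding of a subspace of $Y$ into
$U_\kappa$ extends to $Y$. By back and forth, isometries between subsets of
$U_\kappa$ of size less than $\kappa$ extend to $U_\kappa$.

Take $\kappa$ large, and let $\U=(\omega+1)\times U_\kappa$. Call the first
coordinate of an element its \emph{level}. For $n<\omega$ let $P_n$ be the set
of elements of level $n$, and let $Q_n$ be its complement. For $k\ge1$ let
$D_k(x,y)$ hold when $x$ and $y$ have the same level and are at distance $k$.
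In the language consisting of the $P_n$, $Q_n$ and $D_k$, let $T$ be the set
of negations of the positive sentences which are false in $\U$.

\smallskip
\emph{$\U$ is a monster model of $T$.} Let $\Gamma$ be a small finitely
satisfiable set of positive formulas over a small set $A$. By first order
compactness, $\Gamma$ is realized in a small structure $N\supseteq A$ which is
elementarily equivalent to $\U$ over $A$. Give an element of $N$ level $n$ if
it satisfies $P_n$, and level $\omega$ if it satisfies no $P_n$. Being equal
or related by some $D_k$ is an equivalence relation on $N$. Each class is an
ultrametric space contained in one level, and the elements of $A$ of a given
level lie in one class. Embed each class isometrically in the corresponding
level of $\U$, fixing $A$. The union of these embeddings is a homomorphism
$N\to\U$ over $A$, so $\Gamma$ is realized in $\U$.

If $a'$ satisfies all atomic formulas true of a small tuple $a$, then the two
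tuples have the same levels and the same distances within each level. Hence
they are conjugate under $\Aut(\U)$. So if $\ph(a)$ fails, saturation gives a
finite conjunction $\psi$ of atomic formulas true of $a$ such that
$\neg\exists x(\ph\wedge\psi)$ belongs to $T$. Thus $\U$ is existentially
closed, saturated and homogeneous.

\smallskip
\emph{$M=\omega\times U_\omega$ is a model.} Suppose that a quantifier-free
formula $\ph(x,m)$ over $M$ has a finite tuple $a$ as a solution in $\U$. Move
the coordinates of $a$ of finite level into $M$, isometrically over $m$ and
preserving levels. Move those of level $\omega$ isometrically into
$\{n\}\times U_\omega$, where $n$ exceeds all indices in $\ph$ and all finite
levels in $am$. This preserves the atomic formulas occurring in $\ph$, so
$\ph(x,m)$ has a solution in $M$. Therefore the inclusion $M\subseteq\U$
reflects all positive formulas, and $M$ is existentially closed.

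\smallskip
\emph{Proof of (i).} The type of a finite tuple over $A$ is determined by the
levels of its coordinates, their mutual distances, and, for each coordinate, a
nearest point of $A$ on its level (if there is one) together with the distance
to it. This gives the bound.

Suppose that some formula $\ph$ had \TP, and let $\lambda=\beth_\omega$. By
compactness there is an array as in the definition with $\omega$ rows of
length $\lambda$. A tuple satisfies only finitely many instances of $\ph$ in
each row. So each type over the array contains at most $2^{\aleph_0}$ paths.
All $\lambda^{\aleph_0}>\lambda$ paths are consistent, and there are only
$\lambda$ types, a contradiction.

\smallskip
\emph{Proof of (ii) and (iii).} The partial type $p(x)=\{Q_n(x):n<\omega\}$ is
consistent and has no parameters, so it does not divide over $M$. Let $b$
realize $p$. Every realization of $p$ satisfies $x=b$ or one of the formulas
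$D_k(x,b)$.

For $l\ge1$, take a sequence of level $\omega$ which starts with $b$ and has
all mutual distances equal to $l$. It is $M$-indiscernible. The formula $x=y$
is inconsistent along it, and so is $D_k(x,y)$ for $k<l$. Hence $x=b$ and all
the $D_k(x,b)$ divide over $M$, and $p$ forks over $M$.

Finally, any nonconstant $M$-indiscernible sequence starting with $b$ has a
constant mutual distance $l$. The formula $D_{l+1}(x,y)$ is consistent along
it, although $D_{l+1}(x,b)$ divides over $M$. A constant sequence does not
witness the dividing of $x=b$. So $b$ has no witness over $M$.
\end{proof}

The model in this example is not an extension base. The example therefore does
not decide whether the implication (i)$\Rightarrow$(iii) of Theorem
\ref{thm:main} holds in arbitrary positive \NTP{} theories, and we leave that
question open. Our proof of it uses thickness in two places: for the type
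$F_I$ of Observation \ref{obs:basic}(v), and for the preservation of
indiscernibility in Observation \ref{obs:preserve}.

\begin{thebibliography}{99}

\bibitem{Ad} H.~Adler, \emph{Kim's lemma for $\mathrm{NTP}_2$ theories: a
simpler proof of a result by Chernikov and Kaplan}, Rend. Semin. Mat. Univ.
Politec. Torino \textbf{72} (2014).

\bibitem{BYpos} I.~Ben Yaacov, \emph{Positive model theory and compact
abstract theories}, J. Math. Log. \textbf{3} (2003).

\bibitem{BYsimple} I.~Ben Yaacov, \emph{Simplicity in compact abstract
theories}, J. Math. Log. \textbf{3} (2003).

\bibitem{BYthick} I.~Ben Yaacov, \emph{Thickness, and a categoric view of
type-space functors}, Fund. Math. \textbf{179} (2003).

\bibitem{BC} I.~Ben Yaacov and A.~Chernikov, \emph{An independence theorem for
$\mathrm{NTP}_2$ theories}, J. Symb. Log. \textbf{79} (2014).

\bibitem{CK} A.~Chernikov and I.~Kaplan, \emph{Forking and dividing in
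$\mathrm{NTP}_2$ theories}, J. Symb. Log. \textbf{77} (2012).

\bibitem{DGK} A.~Dmitrieva, F.~Gallinaro and M.~Kamsma, \emph{Dividing lines
between positive theories}, J. Symb. Log., published online 2023.

\bibitem{DK} J.~Dobrowolski and M.~Kamsma, \emph{Kim-independence in positive
logic}, Model Theory \textbf{1} (2022).

\bibitem{HK} L.~Haykazyan and J.~Kirby, \emph{Existentially closed exponential
fields}, Israel J. Math. \textbf{241} (2021).

\bibitem{Ka} M.~Kamsma, \emph{Positive indiscernibles}, Arch. Math. Logic
\textbf{63} (2024).

\bibitem{Kim} B.~Kim, \emph{Forking in simple unstable theories}, J. London
Math. Soc. \textbf{57} (1998).

\bibitem{OU} A.~Onshuus and A.~Usvyatsov, \emph{Orthogonality and domination
in unstable theories}, arXiv preprint, 2009.

\bibitem{Pi} A.~Pillay, \emph{Forking in the category of existentially closed
structures}, in: Connections between model theory and algebraic and analytic
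geometry, Quad. Mat. \textbf{6}, 2000.

\end{thebibliography}

\end{document}
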